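\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\sub}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newenvironment{stat}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title{Relative property (T) is not semidecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kazhdan's property (T) can always be verified by a finite computation, by
theorems of Shalom and Ozawa. We show that this is false for \emph{relative
property (T)}. To any finitely presented module $V$ over a finitely presented
amenable group $\Lambda$ we attach a finitely presented group $G$, containing
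$V$ as a normal subgroup. A subgroup of $V$ has relative property (T) in $G$ if
and only if it maps into \emph{the closure of zero} in $\ell^1(\Lambda)\otimes
V$. We deduce that in a fixed finitely presented group, relative property (T)
of cyclic subgroups, or of abelian normal subgroups, can encode any $\Pi^0_2$
set. It may fail to be semidecidable even when the word problem is solvable, and
so it admits no criterion by sums of squares. Finally, we construct a finitely
generated group with a central cyclic subgroup having relative property (T),
such that this pair is not a quotient of any pair with relative property (T)
whose ambient group is finitely presented.
\end{abstract}

\maketitle

A pair $(G,H)$, consisting of a countable group and a subgroup, has
\emph{relative property (T)} if every unitary representation of $G$ with almost
invariant vectors has a nonzero $H$-invariant vector. For $H=G$ this is
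Kazhdan's property (T). The relative notion goes back to D.~Kazhdan and
G.~Margulis. It is the main step in many proofs of property (T), cf.\
\cite{Bu}, \cite{Sh1}, and it has a theory of its own, cf.\ \cite{Co}.

Although property (T) concerns all unitary representations, it is of a finite
nature. Y.~Shalom \cite[Theorem 6.7]{Sh2} proved that it always follows from
finitely many relations: every finitely generated Kazhdan group is a quotient
of a finitely presented one. N.~Ozawa \cite{Oz} proved that it holds if and only
if $\Delta^2-\varepsilon\Delta$ is a sum of hermitian squares in the group ring
for some $\varepsilon>0$, where $\Delta$ is the Laplacian. In particular,
property (T) is \emph{semidecidable}: there is an algorithm which takes a finite
presentation and stops precisely when the group is Kazhdan. Ozawa's criterion
has led to computer assisted proofs, cf.\ \cite{NT}, \cite{KNO}.

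It is natural to ask whether these two theorems extend to pairs, at least when
the subgroup is normal. To my knowledge, both questions have remained open. For
abelian normal subgroups there are ergodic theoretic criteria, due to
Y.~Cornulier and R.~Tessera \cite{CT} and to A.~Ioana \cite{Io}, but they
provide no finite certificates.

The goal of the present paper is to answer both questions in the negative. We
show that \emph{there is a finitely presented group with solvable word problem
in which relative property (T) is not semidecidable, either for cyclic
subgroups or for abelian normal subgroups} (Theorem 6.1 and Corollary 6.2).
Hence no finitely checkable certificate characterizes relative property (T).
We show also that \emph{Shalom's theorem fails for pairs, already for a central
infinite cyclic subgroup} (Theorem 6.4).

Relative property (T) says that $H^1(G,\pi)$ is Hausdorff for every $\pi$
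without nonzero $H$-invariant vectors. A.~L\'opez Neumann and P.~Nowak
\cite[Question 2]{LN} ask whether Hausdorffness of $H^n(G,\pi)$ for \emph{all}
$\pi$ can be characterized by sums of squares. Corollary 6.3 shows that the
relative version of their question has a negative answer in degree one, where
the absolute version is settled positively by Ozawa's theorem.

Our method compares relative property (T) with a linear problem. In \S1 we
attach to a module $V$ a submodule $N(V)$, which comes from the closure of zero
in $\ell^1(\Lambda)\otimes V$. In \S2 we construct a group in which each
generator of $V$ is a product of three elements, taken from three Kazhdan
groups commuting with $V$. In \S3 we show that almost invariant vectors of this
group see exactly those characters of $V$ which are \emph{uniformly} close to
$1$ on the generators. This leads in \S4 to the criterion stated in the
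abstract. In \S5 we compute $N(V)$ on certain elements of modules which imitate
counter machines. The last section contains the main theorems.

I should mention the origin of several ingredients. Estimating the spectral
measure of an abelian normal subgroup is the method of \cite{Bu}, \cite{Sh1}.
The lifting of small characters in Lemma 1.2 is familiar from the theory of
expansive algebraic actions, cf.\ \cite{CL}. Computations were encoded in group
rings of lamplighter groups by T.~Austin \cite{Au} and \L.~Grabowski \cite{Gr},
and counter machines were encoded in solvable groups by O.~Kharlampovich
\cite{Kh}; \S5 is a simple variant of these constructions.

\section*{\S1. The closure of zero}

\sub{1.1} Let $\Lambda$ be a countable group and let $V$ be a finitely
presented left $\Z\Lambda$-module, with generators $e_1,\dots,e_k$ and relators
$\rho_1,\dots,\rho_l\in(\Z\Lambda)^k$. We write $\ell^1(\Lambda)$ for the real
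Banach algebra. The space $\ell^1(\Lambda)\otimes_{\Z\Lambda}V$ is the cokernel
of the operator
\[
\ell^1(\Lambda)^l\to\ell^1(\Lambda)^k,\qquad (z_j)\mapsto\sum z_j\rho_j .
\tag{1-1}
\]
The image of (1-1) need not be closed. We denote by $N(V)\subset V$ the
submodule of elements whose representatives in $(\Z\Lambda)^k$ belong to the
\emph{closure} of this image.

A homomorphism of abelian groups $u:V\to\R$ will be called \emph{bounded} if
$\|u\|=\sup_{\lambda,s}|u(\lambda e_s)|$ is finite. Bounded homomorphisms are
the same as elements of $\ell^\infty(\Lambda)^k$ which annihilate the image of
(1-1). By the Hahn--Banach theorem,
\[
N(V)=\{v\in V;\ u(v)=0\text{ for all bounded }u\}. \tag{1-2}
\]

\begin{stat}{1.2. Lemma}
There is $c>0$ such that any character $\chi$ of $V$, satisfying
$|\chi(\lambda e_s)-1|<c$ for all $\lambda$ and $s$, is trivial on $N(V)$.
\end{stat}

\begin{proof}
Let $L\ge1$ bound the $\ell^1$-norms of the relators and put
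$c=|e^{i\pi/L}-1|$. Write $\chi(\lambda e_s)=e^{i\theta(\lambda,s)}$ with
$|\theta(\lambda,s)|<\pi/L$, and extend $\theta$ additively to
$(\Z\Lambda)^k$. The value of $\theta$ on any $\lambda\rho_j$ lies in $2\pi\Z$
and has absolute value less than $\pi$, so it is zero. Thus $\theta$ defines a
bounded homomorphism $u$ with $\chi=e^{iu}$, and (1-2) applies.
\end{proof}

\section*{\S2. The basic construction}

\sub{2.1. The data} In this section and the next one we assume given:
\begin{enumerate}
\item a countable group $\Lambda$ and a countable $\Lambda$-set $I$;
\item a $\Z\Lambda$-module $V$ and an equivariant family $(v_i)_{i\in I}$,
generating $V$ as an abelian group;
\item a finitely generated Kazhdan group $K$, on which $\Lambda$ acts by
automorphisms, and an equivariant family $(k_i)_{i\in I}$, which is a basis of
a free subgroup $F\subset K$.
\end{enumerate}
Let $K_1,K_2,K_3$ be copies of $K$. The copies of $F$ and $k_i$ in $K_j$ are
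denoted by $F_j$ and $k_i^{(j)}$. Define
\[
Q=\bigl(V\times(K_1*K_2*K_3)\bigr)\big/
\bigl(k_i^{(1)}k_i^{(2)}k_i^{(3)}=v_i,\ i\in I\bigr),
\qquad G=Q\rtimes\Lambda. \tag{2-1}
\]
The action of $\Lambda$ on $Q$ is well defined, since $\Lambda$ permutes the
relations. The group $G$ is generated by $K_1$, $K_2$, $K_3$ and $\Lambda$.

Let $Q_0$ be defined as $Q$, with $F_j$ in place of $K_j$. Eliminating the
generators $k_i^{(3)}$, we find that $Q_0=V\times(F_1*F_2)$.

\begin{stat}{2.2. Lemma}
The natural maps $V\times F_j\to Q_0$ are injective, and $Q=Q_3$, where
\[
Q_j=Q_{j-1}*_{V\times F_j}(V\times K_j),\qquad j=1,2,3. \tag{2-2}
\]
In particular, $V$ is a central subgroup of $Q$ and a normal subgroup of $G$.
\end{stat}

\begin{proof}
Injectivity is clear for $j=1,2$. The images of the $k_i^{(3)}$ in
$Q_0/V=F_1*F_2$ are the elements $(k_i^{(1)}k_i^{(2)})^{-1}$. Together with the
$k_i^{(1)}$ they form a basis of $F_1*F_2$. This gives injectivity for $j=3$.
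The groups $Q$ and $Q_3$ have the same presentation, and the factors of an
amalgamated product embed in it.
\end{proof}

\section*{\S3. Almost invariant vectors}

For $c>0$ denote by $U_c$ the set of characters $\chi\in\widehat V$ such that
$|\chi(v_i)-1|<c$ for all $i\in I$. It is a Borel set.

\begin{stat}{3.1. Proposition}
Let $H\subset V$ be a subgroup. Suppose that for some $c>0$ all characters in
$U_c$ are trivial on $H$. Then $(G,H)$ has relative property (T).
\end{stat}

\begin{proof}
Fix a finite generating set of $K$, with Kazhdan constant $\kappa$. Let $\pi$
be a unitary representation of $G$ and let $\xi$ be a unit vector, which is
moved by at most $\delta$ by the generators of $K_1,K_2,K_3$. If $P_j$ is the
projection onto the $K_j$-invariant vectors, then
$\|(1-P_j)\xi\|\le\delta/\kappa$. Any element of $K_j$ moves a vector $\eta$ by
at most $2\|(1-P_j)\eta\|$. Hence the relations (2-1) give
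\[
\|\pi(v_i)\eta-\eta\|\le 2\sum_{j=1}^3\|(1-P_j)\eta\| \tag{3-1}
\]
for all $\eta$ and all $i\in I$.

Let $E$ be the spectral measure of $\pi|_V$. It commutes with the $P_j$, since
$V$ commutes with the $K_j$. Divide $Y=\widehat V-U_c$ into disjoint Borel sets
$Y_i$, $i\in I$, so that $|\chi(v_i)-1|\ge c$ on $Y_i$. Applying (3-1) to
$\eta=E(Y_i)\xi$, we obtain
\[
c\,\|E(Y_i)\xi\|\le 2\sum_{j=1}^3\|E(Y_i)(1-P_j)\xi\| .
\]
The triangle inequality in $\ell^2(I)$ now yields
\[
c\,\|E(Y)\xi\|\le 2\sum_{j=1}^3\|(1-P_j)\xi\|\le 6\delta/\kappa .
\]
If $\delta<c\kappa/6$, then $E(U_c)\xi\ne0$, and this vector is $H$-invariant.
\end{proof}

For the converse we have to construct representations of $G$. The first lemma
solves one relation of (2-1) by matrices. Its point is that the fixed vectors
do not depend on the scalar $\zeta$.

\begin{stat}{3.2. Lemma}
Let $\xi_1,\xi_2,\xi_3\in\C^3$ be linearly independent unit vectors. There is
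$c>0$ such that for any $\zeta\in\C$ with $|\zeta|=1$ and $|\zeta-1|<c$ one can
find unitary matrices $M_1,M_2,M_3$ with $M_j\xi_j=\xi_j$ and
$M_1M_2M_3=\zeta\cdot1$.
\end{stat}

\begin{proof}
We take scalar products to be linear in the first variable. There is a unique
vector $\eta(\zeta)$ in the span of $\xi_1,\xi_2$ such that
\[
\la\eta(\zeta),\xi_1\ra=\la\zeta\xi_3,\xi_1\ra,\qquad
\la\eta(\zeta),\xi_2\ra=\la\xi_3,\xi_2\ra . \tag{3-2}
\]
It depends continuously on $\zeta$. The vector $\eta(1)$ is the orthogonal
projection of $\xi_3$ onto this span, so $\|\eta(\zeta)\|<1$ for $\zeta$ close
to $1$. Adding a vector orthogonal to $\xi_1$ and $\xi_2$, we obtain a unit
vector $\eta$ which satisfies (3-2).

The pairs $(\xi_2,\xi_3)$ and $(\xi_2,\eta)$ have the same Gram matrix, and so
do the pairs $(\xi_1,\eta)$ and $(\xi_1,\zeta\xi_3)$. Hence there are unitary
matrices $M_2$ and $M_1$, fixing $\xi_2$ and $\xi_1$ respectively, with
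$M_2\xi_3=\eta$ and $M_1\eta=\zeta\xi_3$. Then $M_3=\zeta(M_1M_2)^{-1}$ fixes
$\xi_3$.
\end{proof}

The second lemma is the standard gluing of representations of an amalgamated
product. We include its short proof.

\begin{stat}{3.3. Lemma}
Let $\HH_A$ and $\HH_B$ be unitary representations of groups $A$ and $B$, which
have a common subgroup $C$. Suppose that a representation $\HH_C$ of $C$ is
embedded in both. Then there is a unitary representation of $A*_CB$, containing
$\HH_A$ as an $A$-subrepresentation and $\HH_B$ as a $B$-subrepresentation, in
which the two copies of $\HH_C$ are identified.
\end{stat}

\begin{proof}
Put $X_0=\HH_B\ominus\HH_C$ and $Y_0=\HH_A\ominus\HH_C$. Define representations
$X_n,Y_n$ of $C$ inductively by
\[
\Ind_C^AX_n=X_n\oplus Y_{n+1},\qquad \Ind_C^BY_n=Y_n\oplus X_{n+1}.
\]
The space $\HH_C\oplus\bigoplus_{n\ge0}(X_n\oplus Y_n)$ equals both
$\HH_A\oplus\bigoplus_n\Ind_C^AX_n$ and $\HH_B\oplus\bigoplus_n\Ind_C^BY_n$.
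Thus it carries actions of $A$ and $B$, which agree on $C$.
\end{proof}

\begin{stat}{3.4. Proposition}
Suppose that $\Lambda$ is amenable. Let $w\in V$, and suppose that there is a
homomorphism $u:V\to\R$ with $\sup_i|u(v_i)|<\infty$ and $u(w)\ne0$. Then
$(G,\la w\ra)$ does not have relative property (T).
\end{stat}

\begin{proof}
The homomorphisms $u:V\to\R$ with $\sup_i|u(v_i)|<\infty$ form a closed
$\Lambda$-invariant subspace of $\ell^\infty(I)$. For each $\lambda\in\Lambda$
the functional $u\mapsto u(\lambda w)$ on this space is continuous and nonzero.
By Baire's theorem we may therefore assume that $u(\lambda w)\ne0$ for
\emph{all} $\lambda$. These numbers are bounded, since $w$ is a finite integral
combination of the $v_i$.

Fix $\delta>0$. Choose linearly independent unit vectors
$\xi_1,\xi_2,\xi_3\in\C^3$ with $\|\xi_1-\xi_j\|<\delta$, and let $c$ be given
by Lemma 3.2. For small $\varepsilon>0$ the character
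$\chi=e^{i\varepsilon u}$ belongs to $U_c$ and satisfies
\[
\chi(\lambda w)\ne1\quad\text{for all }\lambda\in\Lambda. \tag{3-3}
\]
For each $i\in I$ apply Lemma 3.2 with $\zeta=\chi(v_i)$ and let $k_i^{(j)}$
act on $\C^3$ by the resulting matrix $M_j$. Let $V$ act by $\chi$. Since the
groups $F_j$ are free on the $k_i^{(j)}$, this defines a representation of
$Q_0$, in which $F_j$ fixes $\xi_j$.

The action of $V\times F_j$ on the line $\C\xi_j$ extends to $V\times K_j$,
with $K_j$ acting trivially. We apply Lemma 3.3 successively to the three
amalgams (2-2), taking $\HH_B=\HH_C=\C\xi_j$. This gives a representation
$\sigma$ of $Q$ on a space $\HH\supset\C^3$, in which $K_j$ fixes $\xi_j$.
Hence
\[
\|\sigma(y)\xi_1-\xi_1\|\le2\delta\quad\text{for all }y\in K_1\cup K_2\cup K_3.
\tag{3-4}
\]
As $V$ is central in $Q$, we may replace $\HH$ by the $\chi$-eigenspace of $V$,
which contains $\C^3$.

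Let $\pi$ be the induced representation of $G$ on $\ell^2(\Lambda,\HH)$:
\[
(\pi(q)f)(\lambda)=\sigma(\lambda^{-1}q\lambda)f(\lambda),\qquad
(\pi(\mu)f)(\lambda)=f(\mu^{-1}\lambda),
\]
where $q\in Q$ and $\mu\in\Lambda$. By (3-3), the operator $\pi(w)$ has no
nonzero fixed vector. For a finite set $\Phi\subset\Lambda$ consider the unit
vector $f=|\Phi|^{-1/2}1_\Phi\cdot\xi_1$. Since $\Lambda$ normalizes each
$K_j$, it follows from (3-4) that all elements of $K_j$ move $f$ by at most
$2\delta$. If $\Phi$ is a suitable F\o lner set, the same is true for any
prescribed finite subset of $\Lambda$.

Now let $\delta\to0$, let the finite subsets exhaust $\Lambda$, and take the
direct sum of the resulting representations. It has almost invariant vectors
and no nonzero $w$-invariant vector.
\end{proof}

\section*{\S4. The finitely presented case}

We first choose the Kazhdan group $K$. The following fact is a known
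consequence of the work of D.~Osin.

\begin{stat}{4.1. Lemma}
Any finitely presented group $P$ embeds in a finitely presented Kazhdan group
$K$. If $P$ has solvable word problem, then $K$ can be chosen so that its word
problem and the membership problem for $P$ in $K$ are solvable.
\end{stat}

\begin{proof}
Let $\Gamma$ be an infinite torsion free hyperbolic Kazhdan group, for example
a torsion free cocompact lattice in $Sp(2,1)$. The group $P*\Gamma$ is
hyperbolic relative to $P$, and $\Gamma$ is a suitable subgroup in the sense of
\cite{Os2}. By \cite[Theorem 2.4]{Os2}, there is a quotient $K$ of $P*\Gamma$
such that $P$ embeds in $K$, the group $K$ is hyperbolic relative to $P$, and
the finitely many generators of $P$ lie in the image of $\Gamma$. Thus $K$ is a
quotient of $\Gamma$, and so it is Kazhdan. It is finitely presented relative
to $P$, hence finitely presented. Finally, in a finitely generated relatively
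hyperbolic group whose peripheral subgroups have solvable word problem, both
the word problem and membership in the peripheral subgroups are solvable, cf.\
\cite[\S5.1]{Os1}.
\end{proof}

\sub{4.2} Let $\Lambda$ be finitely presented and let $V$ be as in 1.1. Apply
Lemma 4.1 to $P=\Lambda*\la x_1\ra*\dots*\la x_k\ra$, where the $x_s$ have
infinite order. The group $\Lambda\subset K$ acts on $K$ by conjugation. Put
\[
I=\Lambda\times\{1,\dots,k\},\qquad v_{(\lambda,s)}=\lambda e_s,\qquad
k_{(\lambda,s)}=\lambda x_s\lambda^{-1}.
\]
The elements $k_{(\lambda,s)}$ form a free basis of $F=\ker[P\to\Lambda]$. So
we have the data of 2.1, and we denote the group (2-1) by $G(\Lambda,V)$. Below,
$\Lambda\subset G(\Lambda,V)$ always means the factor of the semidirect
product, and not its copies inside the $K_j$.

\begin{stat}{4.3. Theorem}
Let $\Lambda$ be a finitely presented amenable group and let $V$ be a finitely
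presented $\Z\Lambda$-module. The group $G=G(\Lambda,V)$ contains $V$ as a
normal subgroup and has the following properties:
\begin{enumerate}
\item $G$ is finitely presented;
\item for a subgroup $H\subset V$, the pair $(G,H)$ has relative property (T)
if and only if $H\subset N(V)$;
\item if $\Lambda$ and $V$ have solvable word problem, then so does $G$.
\end{enumerate}
\end{stat}

\begin{proof}
(1) The group $(K_1*K_2*K_3)\rtimes\Lambda$ is finitely presented. Put
$y_s=x_s^{(1)}x_s^{(2)}x_s^{(3)}$ and impose the finitely many relations saying
that each $y_s$ commutes with the generators of $K_1,K_2,K_3$. In the quotient,
$y_s$ lies in the center of the image of $K_1*K_2*K_3$. This center is
$\Lambda$-invariant, and so it is a $\Z\Lambda$-module. Impose further the
relations $\rho_1,\dots,\rho_l$, written in terms of the $y_s$. We obtain a
finitely presented group $G'$, which maps onto $G$. The rule $e_s\mapsto y_s$
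defines a module map from $V$ to $G'$, and all the relations (2-1) hold in
$G'$. This gives an inverse homomorphism $G\to G'$.

(2) If $H\subset N(V)$, then $(G,H)$ has relative property (T) by Lemma 1.2 and
Proposition 3.1. If $H$ contains an element $w\notin N(V)$, then by (1-2) and
Proposition 3.4 the pair $(G,\la w\ra)$ does not have relative property (T).
Hence neither does $(G,H)$.

(3) Any word can be effectively brought to the form $q\lambda$, where
$\lambda\in\Lambda$ and $q$ is a word in $K_1,K_2,K_3$. It remains to decide
whether $q=1$ in $Q$. By (2-2), the group $Q/V$ is obtained by amalgamating the
free group $F_1*F_2$ with the three groups $K_j$ along the $F_j$. Each $F_j$ is
a free factor of $F_1*F_2$ with an explicit basis, so membership in it is
decidable. Membership in $F\subset K$ is also decidable: one tests membership
in $P$, finds by search an expression in the generators of $P$, and takes its
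normal form in the free product. This also expresses the elements of $F$ in the
basis $(k_i)$. The normal form theorem for amalgamated products now solves the
word problem in $Q/V$. If $q$ is trivial in $Q/V$, then by enumerating the
consequences of the relations we find $v\in V$ with $q=v$. Since $V$ embeds in
$Q$, it suffices to test whether $v=0$ in $V$.
\end{proof}

\section*{\S5. Modules determined by counter machines}

\sub{5.1. Weighted machines} A \emph{counter machine} has $d$ counters with
values in $\N=\{0,1,\dots\}$, a finite set of states $S$, and an initial state
$s_0$. Each state $s$ carries one of the following instructions:
\begin{enumerate}
\item[(a)] add $1$ to counter $r$ and go to the state $s^+$;
\item[(b)] if counter $r$ is zero, go to $s^0$; otherwise subtract $1$ from it
and go to $s^-$;
\item[(c)] halt.
\end{enumerate}
Here $r$ depends on $s$. Such machines can carry out any algorithm, cf.\
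\cite{Mi}. We assign to each non-halting state a \emph{weight}
$\omega_s\in\{1,4\}$. For a configuration $(s,\mathbf n)\in S\times\N^d$, let
$W(s,\mathbf n)\in[1,\infty]$ be the product of the weights of all steps of the
run which starts at $(s,\mathbf n)$. The empty product is $1$. We abbreviate
$W(n)=W(s_0,(n,0,\dots,0))$.

\sub{5.2. The module} Let $\Lambda_0=(\Z/2\wr\Z)^d$. The $r$-th factor is
generated by the shift $t_r$ and an involution $a_r$. Every finitely generated
metabelian group embeds in a finitely presented metabelian group \cite{Ba}, and
we fix such a group $\Lambda\supset\Lambda_0$. It is amenable. It has solvable
word problem, being finitely presented and residually finite \cite{Ha}.

In $\Q\Lambda_0$ consider the commuting idempotents
\[
p_{r,j}=t_r^j\,\frac{1-a_r}2\,t_r^{-j},\qquad q_{r,j}=1-p_{r,j},\qquad j\in\Z .
\]
All of them have $\ell^1$-norm one. We write $p_r=p_{r,0}$ and $q_r=q_{r,0}$.
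Let $V$ be the $\Z\Lambda$-module with generators $e_s$, $s\in S$, and one
relator for each non-halting state:
\[
\begin{aligned}
\rho_s&=2\,(\omega_se_s-t_rq_r\,e_{s^+})&&\text{in case (a)},\\
\rho_s&=2\,(\omega_se_s-p_r\,e_{s^0}-q_rt_r^{-1}e_{s^-})&&\text{in case (b)}.
\end{aligned} \tag{5-1}
\]
The factor $2$ makes the coefficients integral.

For $\mathbf n,\mathbf m\in\N^d$ with $n_r\le m_r$ for all $r$, put
\[
x(\mathbf n,\mathbf m)=\prod_{r=1}^d p_{r,0}\,q_{r,1}\cdots q_{r,m_r}\,t_r^{n_r}.
\]
One should think of a tape which is marked at $0$ and is known to be blank at
$1,\dots,m_r$, with the head at $n_r$. Clearly
$\|x(\mathbf n,\mathbf m)\|_1\le1$. Finally, define
\[
w_n=2^{n+d}\,x(\mathbf n,\mathbf n)\,e_{s_0}\in V,\qquad\text{where }
\mathbf n=(n,0,\dots,0). \tag{5-2}
\]
The coefficients in (5-2) are integers, since $x(\mathbf n,\mathbf n)$ contains
$n+d$ idempotents.

\begin{stat}{5.3. Proposition}
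The element $w_n$ belongs to $N(V)$ if and only if $W(n)=\infty$.
\end{stat}

\begin{proof}
Let $x=x(\mathbf n,\mathbf m)$. Moving idempotents to the left of $t_r^{n_r}$,
we obtain the following rules. The element $xt_rq_r$ is obtained from $x$ by
replacing $n_r$ with $n_r+1$ and $m_r$ with $\max(m_r,n_r+1)$. If $n_r=0$, then
$xp_r=x$ and $xq_rt_r^{-1}=0$. If $n_r>0$, then $xp_r=0$, and $xq_rt_r^{-1}$ is
obtained from $x$ by replacing $n_r$ with $n_r-1$.

Let $u:V\to\R$ be bounded. We view it as a $\Q$-linear functional on
$(\Q\Lambda)^S$, which vanishes on all $\Q\Lambda\rho_s$. If the machine passes
from $(s,\mathbf n)$ to $(s',\mathbf n')$ in one step, then the equation
$u(x\rho_s)=0$ reads
\[
\omega_s\,u\bigl(x(\mathbf n,\mathbf m)e_s\bigr)
=u\bigl(x(\mathbf n',\mathbf m')e_{s'}\bigr)
\]
for a suitable $\mathbf m'$. The right hand side is at most $\|u\|$ in absolute
value. Iterating along the run, we see that $W(n)=\infty$ implies $u(w_n)=0$.
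By (1-2), we then have $w_n\in N(V)$.

For the converse we exhibit a bounded homomorphism. Put
$f(s,\mathbf n)=1/W(s,\mathbf n)\in[0,1]$ for $\mathbf n\in\N^d$, and
$f(s,\mathbf n)=0$ for $\mathbf n\in\Z^d-\N^d$. Let $\gamma$ be the character
of the base group of $\Lambda_0$ which equals $-1$ on $a_1,\dots,a_d$ and $1$
on all $t_r^ja_rt_r^{-j}$ with $j\ne0$. Thus $\gamma(p_{r,j})$ is $1$ for $j=0$
and $0$ otherwise. Each $\lambda\in\Lambda_0$ is uniquely of the form
$b\,t^{\mathbf n}$, with $b$ in the base group and $\mathbf n\in\Z^d$. Define
\[
u(b\,t^{\mathbf n}e_s)=\gamma(b)f(s,\mathbf n),\qquad
u(\lambda e_s)=0\quad\text{for }\lambda\notin\Lambda_0 .
\]
We have to check that $u(\lambda\rho_s)=0$. This is clear for
$\lambda\notin\Lambda_0$. For $\lambda=b\,t^{\mathbf n}$ it amounts, in the
cases (a) and (b) respectively, to
\begin{align*}
\omega_sf(s,\mathbf n)&=[n_r\ne-1]\,f(s^+,\mathbf n+\mathbf 1_r),\\
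\omega_sf(s,\mathbf n)&=[n_r=0]\,f(s^0,\mathbf n)
+[n_r\ne0]\,f(s^-,\mathbf n-\mathbf 1_r).
\end{align*}
Here $\mathbf 1_r$ is the $r$-th basis vector, and a bracket is $1$ if its
condition holds and $0$ otherwise. For $\mathbf n\in\N^d$ these equations
follow from the definition of $W$. For $\mathbf n\notin\N^d$ both sides vanish.
Hence $u$ is a bounded homomorphism on $V$. Since $u(w_n)=2^{n+d}/W(n)$, we
obtain $w_n\notin N(V)$ whenever $W(n)<\infty$.
\end{proof}

\begin{stat}{5.4. Proposition}
If all the weights are equal to $4$, then $V$ has solvable word problem.
\end{stat}

\begin{proof}
Let $S'$ be the set of non-halting states. Given $y\in(\Z\Lambda)^S$, we must
decide whether $y=\sum_{s\in S'}z_s\rho_s$ for some $z\in(\Z\Lambda)^{S'}$. The
coordinates in $S'$ of this equation have the form $y'=8z(1-T)$. By (5-1),
right multiplication by the matrix $T$ has norm at most $1/2$ on
$\ell^1(\Lambda)^{S'}$. So the only possible solution is
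\[
z=\tfrac18\,y'\,(1+T+T^2+\dots).
\]
We can compute a partial sum whose $\ell^1$-distance from $z$ is less than
$1/2$. Round its coefficients to the nearest integers, obtaining
$z^*\in(\Z\Lambda)^{S'}$. If an integral solution exists, then it equals $z^*$.
It remains to test whether $y=\sum z_s^*\rho_s$, using the solution of the word
problem in $\Lambda$.
\end{proof}

\section*{\S6. Absence of finite certificates}

Recall that a set $A\subset\N$ is of class $\Pi^0_2$ if
$A=\{n;\ \forall i\,\exists j\ R(n,i,j)\}$ for a decidable relation $R$. All
recursively enumerable sets and their complements are of this class. We denote
by $\ncl w$ the normal closure of an element $w$.

\begin{stat}{6.1. Theorem}
For any set $A\subset\N$ of class $\Pi^0_2$ there exist a finitely presented
group $G$, an abelian normal subgroup $V\subset G$, and a computable sequence
of words $w_n$, representing elements of $V$, such that the following
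conditions are equivalent:
\begin{enumerate}
\item $n\in A$;
\item $(G,\la w_n\ra)$ has relative property (T);
\item $(G,\ncl{w_n})$ has relative property (T).
\end{enumerate}
If the complement of $A$ is recursively enumerable, then $G$ can be chosen to
have solvable word problem.
\end{stat}

\begin{proof}
Consider a counter machine which, on input $n$, treats $i=0,1,2,\dots$ in turn
and searches for $j$ with $R(n,i,j)$. After each success, and at no other time,
it passes through a special state. Give this state the weight $4$ and all other
states the weight $1$. Then $W(n)=\infty$ if and only if $n\in A$.

If the complement of $A$ is recursively enumerable, take instead a machine
which halts exactly on the inputs $n\notin A$, and give all non-halting states
the weight $4$. Again $W(n)=\infty$ if and only if $n\in A$.

In both cases let $\Lambda$, $V$, $w_n$ be as in 5.2 and put $G=G(\Lambda,V)$.
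Formula (5-2) gives $w_n$ explicitly as a word in the generators of $G$. Since
$V$ is central in $Q$, the normal closure of $w_n$ is the submodule
$\Z\Lambda w_n$. As $N(V)$ is a submodule, Theorem 4.3 shows that each of the
conditions (2) and (3) is equivalent to $w_n\in N(V)$. By Proposition 5.3 this
is equivalent to (1). The last assertion follows from Proposition 5.4 and
Theorem 4.3(3).
\end{proof}

For elements of $V$ the class $\Pi^0_2$ is optimal. Indeed, $y\in(\Z\Lambda)^k$
represents an element of $N(V)$ if and only if for every $i\ge1$ there are
$z_j\in\Q\Lambda$ with $\|y-\sum z_j\rho_j\|_1<1/i$. We do not determine here
the exact complexity of relative property (T) for arbitrary pairs.

Taking for $A$ the complement of the halting set, we obtain:

\begin{stat}{6.2. Corollary}
There is a finitely presented group $G$ with solvable word problem such that
the set of words $w$, for which $(G,\la w\ra)$ has relative property (T), is
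not recursively enumerable. The same holds with $\ncl w$ in place of
$\la w\ra$. \qed
\end{stat}

In particular, Ozawa's criterion has no relative version, even if one allows
matrices and countably many candidates.

\begin{stat}{6.3. Corollary}
Let $G$ be the group constructed for Corollary 6.2. There is no algorithm which
assigns to a word $w$ a sequence $a_1,a_2,\dots$ of square matrices over $\Q G$
so that $(G,\ncl w)$ has relative property (T) if and only if some $a_j$ is a
sum of hermitian squares of matrices over $\R G$.
\end{stat}

\begin{proof}
For a finite set $E\subset G$, the matrix $a_j$ is a sum of hermitian squares
of matrices supported in $E$ if and only if there is a positive semidefinite
real matrix satisfying an explicit finite system of rational linear equations.
This is decidable by Tarski's theorem. Running through all $j$ and $E$, we
would enumerate the set of Corollary 6.2.
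\end{proof}

We conclude with the counterexample to the relative version of Shalom's
theorem. It uses only \S\S2 and 3.

\begin{stat}{6.4. Theorem}
There is a finitely generated group $Q$ with a central infinite cyclic subgroup
$Z$, such that $(Q,Z)$ has relative property (T) and the following holds. If
$G$ is finitely presented, $(G,H)$ has relative property (T), and
$\phi:G\to Q$ is any homomorphism, then $\phi(H)\cap Z$ is trivial.
\end{stat}

\begin{proof}
In 2.1 take the trivial group $\Lambda$, and put $V=Z=\Z$, $I=\N$, $v_i=2^i$.
Let $K=SL_3(\Z)$ and let $(k_i)$ be a basis of a free subgroup of infinite
rank. The resulting group $Q$ is generated by $K_1,K_2,K_3$.

If $|\zeta|=1$ and $|\zeta^{2^i}-1|<1$ for all $i$, then $\zeta=1$. Indeed,
otherwise $\zeta=e^{i\theta}$ with $0<|\theta|<\pi/3$, and repeated doubling
brings $|\theta|$ into $[\pi/3,2\pi/3)$. Thus $U_1$ contains only the trivial
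character, and $(Q,Z)$ has relative property (T) by Proposition 3.1.

Let $Q^m$ be the group obtained in the same way from $I=\{0,\dots,m\}$. The
inclusion $\Z\to\R$ is bounded on the finite family $v_0,\dots,v_m$. By
Proposition 3.4, no pair $(Q^m,\la z\ra)$ with nontrivial $z\in Z$ has relative
property (T).

The group $Q$ is the direct limit of the surjections $Q^m\to Q^{m+1}$. Since
$G$ is finitely presented, $\phi$ lifts to compatible homomorphisms
$\phi_m:G\to Q^m$ for all large $m$. Suppose that $\phi(h)=z$ for some $h\in H$
and some nontrivial $z\in Z$. Then $\phi_m(h)=z$ for large $m$. Composing
representations of $Q^m$ with $\phi_m$, we see that $(Q^m,\la z\ra)$ has
relative property (T). This is a contradiction.
\end{proof}

\end{document}
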